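\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Optimality of the modular group]{The Abrikosov Problem on Hyperbolic Surfaces: Optimality of the Modular Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginzburg--Landau equations; Abrikosov lattices; Eisenstein series; Universal optimality}

\begin{abstract}
We determine which non-commutative Abrikosov lattice has the least energy in a weak magnetic field: it is the modular group. For every type II superconductor, we compute the first term of the Ginzburg--Landau ground state energy of a non-compact hyperbolic surface that depends on the surface. We prove that this term is minimal exactly for the covers of the modular surface. The same surfaces minimize the Abrikosov function, and the curves $X(N)$ asymptotically minimize the London energy among all dilute vortex configurations on all surfaces of finite area. These results follow from a sharp inequality for the scattering matrix of an arbitrary cofinite Fuchsian group, which says that the Ford circles are universally optimal.
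\end{abstract}
\maketitle

\section{Introduction}

We study the Ginzburg--Landau energy
\begin{equation}\label{energy}
\cE(\psi,a)=\int_\Sigma\Big(\frac12|\nabla_a\psi|^2+\frac12|da|^2+\frac{\kappa^2}4(|\psi|^2-r)^2\Big)\omega
\end{equation}
on a surface $\Sigma=\Hb/\Gamma$ of finite area $|\Sigma|$, where $\Gamma\subset PSL(2,\Rb)$ is discrete and torsion-free. Here $\psi$ is the order parameter, $\nabla_a=d-ia$ is a unitary connection, $\omega$ is the hyperbolic area form, and $\kappa,r>0$. Up to rescaling, \eqref{energy} is the usual energy on a surface of curvature $-1/r$. Its critical points solve
\begin{equation}\label{GL}\tag{GL}
-\Delta_a\psi=\kappa^2(r-|\psi|^2)\psi,\qquad d^*da=\Im(\bar\psi\nabla_a\psi).
\end{equation}

Lifted to $\Hb$, these solutions are Abrikosov lattices \cite{Ab} whose group of periods is non-commutative. Such lattices were constructed by Chouchkov, Ercolani, Rayan and Sigal \cite{CERS} for compact $\Sigma$. The non-compact case was studied by Ercolani, Sigal and Zhang \cite{ESZ}, with the congruence subgroups $\Gamma(N)$ as the main examples. In both works $\Gamma$ is given, and the energy is expressed through an Abrikosov function depending on it.

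This leaves open the central question of Abrikosov's theory: \emph{which lattice has the least energy?} In the Euclidean plane the candidate is the triangular lattice. In the hyperbolic plane the competitors fill infinitely many moduli spaces of unbounded dimension. In this paper we answer the question for weak fields.

\subsection{Main Results}
Call $\Gamma$ \emph{modular} if it is conjugate to a subgroup of $PSL(2,\Zb)$. Suppose that $\Sigma$ has $m\ge1$ cusps, and let $(\varphi_{kl}(s))$ be its scattering matrix (see Section \ref{sec:prelim}). A \emph{weight} is a vector $\ell\in[0,\infty)^m$ with
$\sum_k\ell_k=L:=3|\Sigma|/\pi$. It describes how the magnetic flux is shared among the cusps. With $\xi(z)=\pi^{-z/2}\Gamma(z/2)\zeta(z)$, put
\begin{equation}\label{Sdef}
S_\ell(s)=\frac1L\sum_{k,l}\ell_k^s\ell_l^s\varphi_{kl}(s),\qquad S_*(s)=\frac{\xi(2s-1)}{\xi(2s)}.
\end{equation}

Line bundles over a non-compact surface are trivial, and the flux can take any real value. The ground state energy density at average field $b$ is
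\[
e(\Sigma,b)=\frac1{|\Sigma|}\inf\Big\{\cE(\psi,a):(\psi,a)\in H^1_{\rm loc},\ \int_\Sigma da=b|\Sigma|\Big\}.
\]

\begin{theorem}[Ground state energy]\label{thm:GL}
Let $\kappa>1/\sqrt2$ and $r>0$, and define $s>1$ by $s(s-1)=r$. There are $e_0,C_0>0$, depending only on $\kappa$ and $r$, such that for every non-compact $\Sigma$,
\begin{equation}\label{GLexp}
e(\Sigma,b)=e_0b+C_0\min_\ell S_\ell(s)\,b^{2s}+o(b^{2s})\qquad(b\downarrow0).
\end{equation}
Moreover, $\min_\ell S_\ell(s)\ge S_*(s)$, with equality if and only if $\Gamma$ is modular. In particular, if $\Gamma$ is not modular and $N\ge2$, then $e(\Sigma,b)>e(\Hb/\Gamma(N),b)$ for all sufficiently small $b>0$.
\end{theorem}

Near the normal state, the energy in \cite{CERS,ESZ} is governed by the Abrikosov function. Write $\langle\cdot\rangle$ for the average over $\Sigma$, and set
\[
\beta(\Sigma,b)=\inf\Big\{\frac{\langle|\psi|^4\rangle}{\langle|\psi|^2\rangle^2}:\ da=b\omega,\ -\Delta_a\psi=b\psi,\ 0\ne\psi\in L^2\Big\}.
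\]
Let $\beta_*(b)$ be this quotient for the $PSL(2,\Zb)$-invariant function $y^b|\eta(z)|^{4b}$, where $\eta$ is Dedekind's function.

\begin{theorem}[Abrikosov function]\label{thm:beta}
For every non-compact $\Sigma$ there is $b_0>0$ such that
\[
\beta(\Sigma,b)\ge\beta_*(b)\qquad(0<b<b_0),
\]
with equality if and only if $\Gamma$ is modular. In that case, every minimizer has $|\psi|={\rm const}\cdot y^b|\eta|^{4b}$ in a coordinate in which $\Gamma\subset PSL(2,\Zb)$.
\end{theorem}

In these two theorems the flux sits in the cusps. Next we consider point vortices, uniformly over all surfaces. Let $\Sigma$ be compact or not. Take $z_1,\dots,z_n\in\Hb$ with distinct images in $\Sigma$, let $\mathcal V$ be the union of their orbits, and put $b=2\pi n/|\Sigma|$. The Green function of $-\Delta+s(s-1)$ on $\Hb$ is $Q_{s-1}(\cosh d)/2\pi$, where $Q$ is the Legendre function and $d$ is the distance. Up to a constant factor, the London interaction energy per vortex is
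\[
W_s=\frac1n\sum_{i=1}^n\ \sum_{z\in\mathcal V\setminus\{z_i\}}Q_{s-1}(\cosh d(z_i,z)).
\]
This is the standard model for large $\kappa$; see \cite{Qi} for renormalized energies on closed surfaces.

\begin{theorem}[Dilute vortex lattices]\label{thm:W}
For every $s>1$ there are $C,\delta>0$ such that, for all surfaces and all configurations,
\begin{equation}\label{Wbound}
W_s\ge(1-Cb^\delta)\,\frac{\pi^{3/2}\Gamma(s)}{\Gamma(s+\frac12)}\,\frac{\zeta(2s-1)}{\zeta(2s)}\Big(\frac{\pi b}6\Big)^{2s-1}.
\end{equation}
The ratio of the two sides tends to $1$ as $N\to\infty$ for the compactified modular curve $X(N)$, with its smooth hyperbolic metric and one vortex at each former cusp.
\end{theorem}

All three theorems rest on one inequality. A weight $\ell$ selects the horodiscs bounded by horocycles of lengths $\ell_k$. We call it a \emph{Ford weight} if the lifts of these horodiscs to $\Hb$ are an isometric image of the Ford discs. A Ford weight exists if and only if $\Gamma$ is modular. Put
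\[
\mathsf c(\ell)=\lim_{s\to1}\Big(S_\ell(s)-\frac{3}{\pi(s-1)}\Big),
\]
and define $\mathsf c_*$ in the same way from $S_*$.

\begin{theorem}[Universal optimality]\label{thm:UO}
For every cofinite Fuchsian group with cusps, possibly with torsion, and every weight $\ell$,
\[
S_\ell(s)\ge S_*(s)\quad\text{for all }s>1,\qquad\text{and}\qquad \mathsf c(\ell)\ge\mathsf c_*.
\]
Equality in any one of these inequalities holds if and only if $\ell$ is a Ford weight.
\end{theorem}

\begin{remark}
Up to a Gamma factor, $S_\ell(s)$ is the sum of $e^{-sd}$ over pairs of horodiscs at signed distance $d$, per unit length of horocycle. So the Ford discs minimize, at fixed density, every energy whose potential is a positive mixture of these exponentials. This is a hyperbolic counterpart of universal optimality in the sense of Cohn and Kumar \cite{CK}. The limit $s\to\infty$ corresponds to B\"or\"oczky's packing bound \cite{Bo}. For a group with one cusp, the theorem gives $\varphi(s)\ge(\pi/3|\Sigma|)^{2s-1}\xi(2s-1)/\xi(2s)$.
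\end{remark}

\begin{remark}
In the Euclidean plane, the comparison among lattices goes back to Montgomery \cite{Mo}; see \cite{SS} for its role in Ginzburg--Landau theory. Universal optimality of the triangular lattice was recently announced in \cite{OA} and applied to the Abrikosov ratio in \cite{DS,Ch}. We do not use these results. Linear programming bounds for hyperbolic packings were developed in \cite{CZ,Wa}. We know of no earlier result that identifies an optimal Fuchsian group for any of the energies above.
\end{remark}

\begin{remark}
Our auxiliary function is built by the contour method of Viazovska \cite{Vi}, from a kernel modelled on those of Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}. Related Fourier eigenfunctions appear in \cite{FGH}, and a different link between such constructions and $\zeta$ appears in \cite{BRS}. In our argument, unitarity of the scattering matrix takes the place of Fourier positivity. This requires a sign condition on a Mellin transform along the critical line. We derive all sign conditions from one Pick function, without computer assistance.
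\end{remark}

\begin{remark}
Theorems \ref{thm:GL}--\ref{thm:W} concern weak fields, and in the first two the range of $b$ depends on $\Sigma$. We do not prove that $X(N)$ is an exact minimizer for finite $N$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:aux} we construct the auxiliary function, and in Section \ref{sec:UO} we deduce Theorem \ref{thm:UO}. Sections \ref{sec:GL}, \ref{sec:beta} and \ref{sec:W} prove Theorems \ref{thm:GL}, \ref{thm:beta} and \ref{thm:W}, and are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eisenstein Series}
At each cusp we use a coordinate $z=x+iy$ in which the stabilizer is generated by $z\mapsto z+1$. The regions $y>1$ are embedded and disjoint. Let $\Sigma_Y$ be the complement of the regions $y>Y$. The Eisenstein series $\sE_k(z,u)$ satisfies $\Delta\sE_k=u(u-1)\sE_k$, and at the cusp $l$,
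\begin{equation}\label{Eis}
\sE_k(z,u)=\delta_{kl}y^u+\varphi_{kl}(u)y^{1-u}+O(e^{-2\pi y}).
\end{equation}
The remainder has mean zero in $x$, and the expansion may be differentiated.

We use the following facts \cite[Chs.~3 and 6]{Iw}. The matrix $(\varphi_{kl})$ is meromorphic, unitary on $\Re u=\frac12$, and bounded on $\{\frac12\le\Re u\le u_0,\ |\Im u|\ge1\}$ for each $u_0$. Its poles in $\Re u\ge\frac12$ are simple, finite in number, lie in $(\frac12,1]$, and have positive semidefinite residues. At $u=1$ each entry has residue $1/|\Sigma|$. Consequently,
\begin{equation}\label{Sprop}
|S_\ell|\le1\ \text{ on }\Re u=\tfrac12,\qquad \operatorname*{Res}_{u=1}S_\ell=\frac3\pi,\qquad \operatorname*{Res}_{u}S_\ell\ge0\ \text{ for }u\in(\tfrac12,1).
\end{equation}

Consider the lifts of the horodiscs $\{y>1/\ell_k\}$ with $\ell_k>0$. Let $L\,n_\ell(\lambda)$ be the number of $\Gamma$-orbits of ordered pairs of distinct lifts at signed distance $2\log\lambda$. The Dirichlet series for $\varphi_{kl}$ \cite[Thm.~3.4]{Iw} has positive terms, and it gives, for $\Re u>1$,
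\begin{equation}\label{Dir}
S_\ell(u)=\frac{\sqrt\pi\,\Gamma(u-\frac12)}{\Gamma(u)}Z_\ell(u),\qquad Z_\ell(u)=\sum_\lambda n_\ell(\lambda)\lambda^{-2u}.
\end{equation}
The Ford discs are $\{y>1\}$ and its images under $PSL(2,\Zb)$. For a Ford weight, $n_\ell$ is Euler's function, supported on the positive integers. Hence $Z_\ell(u)=Z_*(u):=\zeta(2u-1)/\zeta(2u)$ and $S_\ell=S_*$. By Dirichlet's approximation theorem, every horodisc meets a Ford disc.

\subsection{Quasimodular Forms}
Let $q=e^{2\pi iz}$, let $E_2,E_4,E_6$ be the normalized holomorphic Eisenstein series, and let $D=\eta^{24}$ and $j=E_4^3/D$. Write $\sigma_k(n)=\sum_{d|n}d^k$ and put
\[
U=E_2E_4-E_6=720\sum n\sigma_3(n)q^n,\qquad V=E_4^2-E_2E_6=1008\sum n\sigma_5(n)q^n.
\]
Then $E_4V+E_6U=E_4^3-E_6^2=1728D$. With a dot denoting $q\,d/dq$, Ramanujan's equations give
\begin{equation}\label{Ram}
\dot E_4=\tfrac13U,\quad \dot E_6=-\tfrac12V,\quad \dot U=\tfrac5{12}(E_2U+V),\quad \dot V=\tfrac7{12}(E_2V+E_4U).
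\end{equation}
On the imaginary axis, $U,V,D,E_4>0$. We also need the signs on the half-line $z=\frac12+iy$, $y\ge\frac12$, where $q<0$ and $D<0$.

\begin{lemma}\label{lem:signs}
On this half-line, $E_2>0$, $E_6\ge0$ and $U<0$, and $E_4$ has the sign of $y-\sqrt3/2$. There is $y_*\in(\frac12,\frac{\sqrt3}2)$ such that $V$ has the sign of $y_*-y$.
\end{lemma}
\begin{proof}
The signs of $E_4$ and $E_6$ follow from the location of their zeros. Since $|q|<1/23$, we have $E_2\ge1-24\sum_{n\text{ even}}n^2|q|^n>0$. For $y\ge\sqrt3/2$ we have $|q|<1/200$ and $\sum_{n\ge2}n^7|q|^{n-1}<1$, so $U,V<0$. For $y<\sqrt3/2$ we have $U=E_2E_4-E_6<0$. At a zero of $V$, \eqref{Ram} gives $\dot V=\frac7{12}E_4U>0$, so there is at most one zero. Finally, $V=E_4^2>0$ at $y=\frac12$.
\end{proof}

\section{The Auxiliary Function}\label{sec:aux}

The main result of this section is the following.

\begin{proposition}\label{prop:K}
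For every $s>1$ there is a continuous function $K$ on $(0,\infty)$ with these properties.
\begin{enumerate}
\item[(a)] The difference $F(t)=\Gamma(2s)(2\pi t)^{-2s}-K(t)$ vanishes at the positive integers. Moreover, $F\ge F_0$, where $F_0(t)$ is $\sin^2\pi t$ times a positive continuous function independent of $s$.
\item[(b)] For $0<\Re u<s$,
\[
\int_0^\infty K(t)t^{2u-1}dt=\Gamma(2u)(2\pi)^{-2u}(2u-1)B(u).
\]
Here $B$ is holomorphic in $1-s<\Re u<s$ and $B(1-u)=B(u)$. In closed substrips, $B(u)=O(e^{\pi|\Im u|}(1+|u|)^{-n})$ for every $n$.
\item[(c)] $B\ge B_0$ on the line $\Re u=\frac12$ and on $[\frac12,1]$, with $B_0>0$ independent of $s$.
\end{enumerate}
\end{proposition}

\subsection{A Pick Function}
A Pick function is a holomorphic function with nonnegative imaginary part in the upper half-plane. Set
\[
v=\frac{E_6}{E_4^{3/2}},\qquad g=\frac V{\sqrt{E_4}\,U},\qquad\text{so that}\quad j=\frac{1728}{1-v^2}.
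\]
The function $v$ maps the imaginary axis onto $(-1,1)$, with $v(i/y)=-v(iy)$ and $v(i\infty)=1$. It maps $\{\frac12+iy:y>\sqrt3/2\}$ onto $(1,\infty)$. On both curves $g>0$. As $z\to0$ along the imaginary axis, $v\to-1$ and, by modularity, $g\to1$.

\begin{lemma}\label{lem:pick}
On these two curves $g$ is a function of $v$. This function extends to a Pick function that is holomorphic on $\mathbb C\setminus(-\infty,-1]$ and is not affine.
\end{lemma}
\begin{proof}
1. By \eqref{Ram}, $\dot v=-\frac12\sqrt{E_4}(1-v^2)$ and
\[
3(1-v^2)\frac{dg}{dv}=\frac{5g^2-7}2-vg,\qquad g(1)=\frac75.
\]
In the variable $x=(1-v)/2$, this equation has only one power series solution, because the $n$-th coefficient enters the recursion with the factor $6n+6$. Let $A(x)={}_2F_1(\frac16,\frac56;2;x)$, which solves $(x^2A')'=\frac5{36}xA/(1-x)$. Substitution shows that
\begin{equation}\label{gA}
g=\frac{7-2x}5+\frac{12}5\,\frac{x(1-x)A'}A.
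\end{equation}

2. We show that $xA'/A$ is a Pick function; this is a case of a classical property of Gauss's continued fraction, see \cite{Ku}. Integrating the equation for $A$ by parts along a ray gives
\[
\overline{A(x)}\,xA'(x)=\int_0^1\Big(t^2|\partial_tA(tx)|^2+\frac5{36}\,\frac{tx}{1-tx}|A(tx)|^2\Big)dt.
\]
For $\Im x>0$ the right side has positive imaginary part. Also $A>0$ on $(-\infty,1)$ by Euler's integral, and $xA'/A\to-\frac16$ as $x\to-\infty$. Hence
\[
\frac{xA'}A=\int_{[1,\infty)}\frac x{t-x}\,d\pi_0(t)
\]
for a positive measure $\pi_0$ of mass $\frac16$. It is not concentrated at $t=1$, since $A'(0)=\frac5{72}$. Now \eqref{gA} becomes
\[
g=\frac75-\frac{12}5\int\frac{(t-1)x}{t-x}\,d\pi_0(t),
\]
which has the stated properties as a function of $v=1-2x$.
\end{proof}

\subsection{The Kernel}
For $\alpha>1$, put $j_\alpha=j(i\alpha)>1728$ and define the positive numbers
\[
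\mu=\frac{1728\,\alpha^8D(i\alpha)E_4(i\alpha)}{V(i\alpha)V(i/\alpha)},\quad
\sigma=\frac{\alpha^2E_4(i\alpha)U(i\alpha)U(i/\alpha)}{V(i\alpha)V(i/\alpha)},\quad
C_\alpha=\frac{\pi^2\alpha E_4(i\alpha)}{36\mu}.
\]
Define
\[
P=E_4^2U-\sigma E_6V-\mu UV,\qquad \chi_\alpha=\frac{C_\alpha P}{E_4^3-j_\alpha D},\qquad \chi_*=\frac{UV}D.
\]
Both $\chi_\alpha$ and $\chi_*$ are $1$-periodic and are $O(q)$ at $i\infty$.

Let $P(z;X)$ be the quadratic polynomial obtained from $P$ by writing $X$ in place of $E_2(z)$. For $\gamma\in SL(2,\Zb)$ with bottom row $(c,d)$, the transformation law of $E_2$ gives
\begin{equation}\label{transf}
\chi_\alpha(\gamma z)=\frac{C_\alpha(cz+d)^2}{E_4^3(z)-j_\alpha D(z)}\,P\Big(z;E_2(z)+\frac{6c}{\pi i(cz+d)}\Big),
\end{equation}
and similarly for $\chi_*$. The right side is a quadratic form in $(c,d)$. So for $\chi=\chi_\alpha$ or $\chi_*$, and $\check\chi(z):=\chi(-1/z)$, the parallelogram law yields
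\begin{equation}\label{par}
\check\chi(z+1)+\check\chi(z-1)=2\check\chi(z)+2\chi(z).
\end{equation}

\begin{lemma}\label{lem:res}
The function $\chi_\alpha$ is regular on the imaginary axis, and $\check\chi_\alpha(z-1)$ has residue $-1/2\pi$ at $z=i\alpha$.
\end{lemma}
\begin{proof}
Evaluate all forms at $\tau=i\alpha$, and put $\epsilon=6/(\pi i)$. Then
\[
P(\tau;X)=\mu E_4E_6\,(X-E_2)(X-E_2-\epsilon/\tau).
\]
Indeed, the leading coefficients agree. The two sides also agree at $X=E_4^2/E_6$ and at $X=E_6/E_4$, by the definitions of $\mu$ and $\sigma$. Hence $P$ vanishes at $\tau$ and $-1/\tau$. These are the only zeros of $E_4^3-j_\alpha D$ on the imaginary axis, and they are simple.

For $(c,d)=(1,-1)$, the numerator in \eqref{transf} at $\tau$ is $C_\alpha\mu E_4E_6\epsilon^2/\tau$. The derivative of the denominator is $-2\pi iE_4^2E_6$. Their quotient is $-18C_\alpha\mu/(\pi^3\alpha E_4)=-1/2\pi$.
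\end{proof}

\begin{lemma}\label{lem:comp}
There is a continuous function $c(\alpha)>0$, with $c(\alpha)=O(\alpha e^{-2\pi\alpha})$, such that
\begin{align}
0<\chi_\alpha(iy)&\le c(\alpha)\chi_*(iy)&&(y>0),\label{comp1}\\
\chi_\alpha(\tfrac12+iy)&\le c(\alpha)\chi_*(\tfrac12+iy)&&(y\ge\tfrac12).\label{comp2}
\end{align}
Moreover, with an absolute constant $C$,
\begin{equation}\label{comp3}
|\chi_\alpha(\tfrac12+iy)|\le Ce^{-\alpha-y}\Big(1+\frac1{(\alpha-1)+(y-\frac12)}\Big)\qquad(y\ge\tfrac12).
\end{equation}
\end{lemma}
\begin{proof}
1. Write $\chi_\alpha=C_\alpha R\chi_*$, where
\[
R=\frac{H}{j-j_\alpha},\qquad H=\frac{E_4^2}V-\sigma\frac{E_6}U-\mu.
\]
On the two curves of Lemma \ref{lem:pick}, the identity $E_4V+E_6U=E_4^3(1-v^2)$ gives $E_4^2/V=(1+v/g)/(1-v^2)$ and $E_6/U=v(v+g)/(1-v^2)$. With $f=1/g-\sigma g$ and $v_\alpha=v(i\alpha)$, we obtain
\begin{equation}\label{Rv}
j_\alpha R=\frac{1-\mu+(\mu-\sigma)v^2+vf(v)}{v^2-v_\alpha^2}.
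\end{equation}
The numerator vanishes at $\pm v_\alpha$ by Lemma \ref{lem:res}. So $j_\alpha R$ is its second divided difference at $-v_\alpha,v_\alpha,v$, which equals a constant plus $v\,f[-v_\alpha,v_\alpha,v]$.

Both $g$ and $-1/g$ are Pick functions, holomorphic off $(-\infty,-1]$. Hence so is $-f$, and its Nevanlinna representation gives
\[
j_\alpha R={\rm const}+\int_{[1,\infty)}\frac v{t+v}\,\frac{d\pi_1(t)}{t^2-v_\alpha^2}
\]
with a nonzero positive measure $\pi_1$. Thus $R$ is strictly increasing in $v\in(-1,\infty)$. Since $g(-1+)=1$, \eqref{Rv} shows that $R\to0$ as $v\to-1$. Therefore $R>0$. The values $v=0,1,\infty$ give
\begin{equation}\label{chain}
0<\frac{\mu-1}{j_\alpha-1728}=R(i)\le R(i\infty)\le R(e^{i\pi/3})=\frac{\mu-\sigma}{j_\alpha}.
\end{equation}

Set $c(\alpha)=C_\alpha R(i\infty)$. Then $c(\alpha)\le C_\alpha\mu/j_\alpha=O(\alpha e^{-2\pi\alpha})$. Monotonicity of $R$ proves \eqref{comp1}. It also proves \eqref{comp2} for $y\ge\sqrt3/2$, where $\chi_*<0$.

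2. Let $z=\frac12+iy$ with $\frac12\le y\le\frac{\sqrt3}2$. By Lemma \ref{lem:signs}, we have $0\le j\le1728$ and $-1\le E_6/U\le0$, and $\chi_*$ has the sign of $V$. Also
\[
R=\frac{\mu+\sigma E_6/U-E_4^2/V}{j_\alpha-j}.
\]
If $V>0$, then $E_4^2/V=1+E_2E_6/V\ge1$, so $R\le R(i)$. If $V<0$, then $R\ge(\mu-\sigma)/j_\alpha$. In both cases \eqref{chain} gives \eqref{comp2}. At $V=0$ it follows by continuity.

3. On the half-line, the denominator of $\chi_\alpha$ is $E_6^2+(j_\alpha-1728)|D|$. The numerator is $O(\alpha e^{-2\pi y})$, since $\mu>\max(1,\sigma)$. This gives \eqref{comp3} away from $(\alpha,y)=(1,\frac12)$; for large $\alpha$ and $y$ use the arithmetic-geometric mean inequality in the denominator. Near that point, the denominator is comparable to $(\alpha-1)^2+(y-\frac12)^2$. The numerator is smooth and vanishes at the point, because there $E_6=0$ and $\mu=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K}}
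For a periodic function $\chi$ and $0<\theta<\pi/2$, put $h_\chi(\theta)=\chi\big(\frac12+\frac i2\tan(\frac\pi4+\frac\theta2)\big)$. Define
\begin{align*}
T_\chi(t)&=2\int_1^\infty\chi(iy)\big(e^{-2\pi ty}-y^{-2}e^{-2\pi t/y}\big)dy\\
&\qquad-2\int_0^{\pi/2}h_\chi(\theta)\Im\big(e^{-i\theta}\exp(-2\pi te^{-i\theta})\big)d\theta,\\
M_\chi(\nu)&=-4\int_0^\infty\chi(ie^w)\frac{\sinh\nu w}\nu\,dw-2\int_0^{\pi/2}h_\chi(\theta)\frac{\sin\nu\theta}\nu\,d\theta.
\end{align*}

1. For $t>0$, let
\[
F_\alpha(t)=4\sin^2(\pi t)\int_0^\infty\check\chi_\alpha(iy)e^{-2\pi ty}dy.
\]
The integral is positive by \eqref{comp1}. It converges because $\check\chi_\alpha$ grows polynomially at $i\infty$, by \eqref{transf}. We claim that
\begin{equation}\label{contour}
F_\alpha(t)=e^{-2\pi\alpha t}-T_{\chi_\alpha}(t).
\end{equation}
Indeed, expanding the sine gives
\[
iF_\alpha(t)=2\int_0^{i\infty}\check\chi_\alpha(z)e^{2\pi itz}dz-\sum_\pm\int_{\pm1}^{\pm1+i\infty}\check\chi_\alpha(z\mp1)e^{2\pi itz}dz.
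\]
Move the ray from $\pm1$ onto the arc of the unit circle from $\pm1$ to $i$, followed by $[i,i\infty)$. The region swept out contains no pole, since there $j\notin(1728,\infty)$. The integrands decay at $\pm1$ and at $i\infty$. The only singularity on the new paths is at $i\alpha$, which one path passes on the right and the other on the left.

By Lemma \ref{lem:res} and \eqref{par}, the two residues of $\check\chi_\alpha(z\mp1)$ there are $\mp1/2\pi$. The two indentations therefore contribute $e^{-2\pi\alpha t}$ to $F_\alpha$. On $[i,i\infty)$ the three integrands add up to $-2\chi_\alpha e^{2\pi itz}$, by \eqref{par}. On the arcs, $\check\chi_\alpha(z\mp1)=h_{\chi_\alpha}(\theta)$ at $z=ie^{\mp i\theta}$. This proves \eqref{contour}.

2. The same deformation applies to $\chi_*$ for $t>1$, with no poles, and gives
\[
-T_{\chi_*}(t)=4\sin^2(\pi t)\int_0^\infty\check\chi_*(iy)e^{-2\pi ty}dy.
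\]
By the transformation law,
\begin{align*}
\check\chi_*(iy)&=\frac{36}{\pi^2}\frac{E_4E_6}D+\frac{6y}\pi\,\frac{E_4V-E_6U}D-y^2\frac{UV}D\\
&=\frac{36}{\pi^2}e^{2\pi y}+{\rm const}+\frac{1728}\pi y+O(y^2e^{-2\pi y})\qquad(y\to\infty).
\end{align*}
Continue analytically to $t=0$. Only the term linear in $y$ survives the double zero of the sine. Hence
\begin{equation}\label{M1}
M_{\chi_*}(1)=-T_{\chi_*}(0)=\frac{1728}\pi>0.
\end{equation}

3. Let $G(\alpha)=\alpha^{2s-1}+\alpha^{1-2s}\ge2$, and put
\[
F=\int_1^\infty GF_\alpha\,d\alpha,\quad F_0=2\int_1^\infty F_\alpha\,d\alpha,\quad\chi=\int_1^\infty G\chi_\alpha\,d\alpha,\quad c=\int_1^\infty G\,c(\alpha)\,d\alpha.
\]
Lemma \ref{lem:comp} justifies all interchanges of integrals below. It also shows that $h_\chi$ is integrable and vanishes to infinite order at $\pi/2$. Define $K$ by the formula in (a); then (a) holds. By \eqref{contour},
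\[
K(t)=\int_0^1\alpha^{2s-1}e^{-2\pi\alpha t}d\alpha-\int_1^\infty\alpha^{1-2s}e^{-2\pi\alpha t}d\alpha+T_\chi(t).
\]
Taking the Mellin transform of each exponential gives the formula in (b), with
\[
B(u)=\frac2{(2s-1)^2-\nu^2}+M_\chi(\nu),\qquad\nu=2u-1.
\]
This is even in $\nu$. The growth bound follows from the decay of $h_\chi$ at $\pi/2$.

4. Let $\nu$ be imaginary or in $[0,1]$. The first term of $B$ is positive. We have $|\sinh(\nu w)/\nu|\le\sinh w$, and
\[
\frac{\sin\nu\theta}\nu=k(\theta)\sin\theta
\]
with $k\ge1$ nondecreasing on $(0,\pi/2)$, as the logarithmic derivative shows. By Lemma \ref{lem:signs}, $h_{\chi_*}$ is positive before some $\theta_*$ and negative after it. By \eqref{M1}, $-\int h_{\chi_*}\sin\theta\,d\theta>0$. Therefore
\[
-\int h_{\chi_*}k\sin\theta\,d\theta\ge-k(\theta_*)\int h_{\chi_*}\sin\theta\,d\theta\ge-\int h_{\chi_*}\sin\theta\,d\theta.
\]
With \eqref{comp1} and \eqref{comp2}, this gives $M_\chi(\nu)\ge cM_{\chi_*}(1)$. Since $c\ge2\int_1^\infty c(\alpha)d\alpha$, part (c) follows. \qed

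\section{Optimality of the Ford Discs}\label{sec:UO}

\begin{proof}[Proof of Theorem \ref{thm:UO}]
1. Fix $s>1$, and put $c_s=\zeta(2s)^2\Gamma(2s)(2\pi)^{-2s}$. Let
\[
\mathsf k(\lambda)=\sum_{n\ge1}\sigma_0(n)K(n\lambda).
\]
By Proposition \ref{prop:K}(a),
\begin{equation}\label{kineq}
\mathsf k(\lambda)\le c_s\lambda^{-2s}-F_0(\lambda),\qquad \mathsf k(\lambda)=c_s\lambda^{-2s}\ \text{ for }\lambda=1,2,\dots
\end{equation}
Mellin inversion, \eqref{Dir} and the duplication formula give, for $1<u_0<s$,
\begin{gather*}
\sum_\lambda n_\ell(\lambda)\mathsf k(\lambda)=\frac1{2\pi i}\int_{\Re u=u_0}\Omega(u)S_\ell(u)\,du,\\
\Omega(u):=\frac2\pi\Big(u-\frac12\Big)^2\xi(2u)^2B(u).
\end{gather*}
All sums converge absolutely. The function $\Omega$ is holomorphic and rapidly decreasing in $\frac12\le\Re u\le u_0$, and positive on $(\frac12,1]$. At $u=\frac12+it$ we have $|S_*|=1$, and the functional equation of $\xi$ gives
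\begin{equation}\label{phase}
\Omega S_*=-\frac2\pi t^2|\xi(1+2it)|^2B=-|\Omega|.
\end{equation}

2. Shift the contour to $\Re u=\frac12$. By \eqref{Sprop},
\[
\sum_\lambda n_\ell(\lambda)\mathsf k(\lambda)\ge\frac3\pi\Omega(1)+\frac1{2\pi}\int_\Rb\Re(\Omega S_\ell)\,dt.
\]
For a Ford weight this is an equality, since $S_*$ has no pole in $\Re u\ge\frac12$ other than $u=1$. Thus \eqref{kineq} and \eqref{phase} give
\begin{equation}\label{value}
c_sZ_*(s)=\frac3\pi\Omega(1)-\frac1{2\pi}\int_\Rb|\Omega|\,dt.
\end{equation}
On the critical line, $|S_\ell|\le1$ implies
\[
|\Omega|+\Re(\Omega S_\ell)=|\Omega|\big(1-\Re(S_\ell\bar S_*)\big)\ge\tfrac12|\Omega||S_\ell-S_*|^2.
\]
Subtracting \eqref{value} and using Proposition \ref{prop:K}(c), we obtain
\begin{equation}\label{stable}
c_s\big(Z_\ell(s)-Z_*(s)\big)\ge\sum_\lambda n_\ell(\lambda)F_0(\lambda)+\frac{B_0}{2\pi^2}\int_\Rb t^2|\xi(1+2it)|^2|S_\ell-S_*|^2dt.
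\end{equation}
The right side is nonnegative and independent of $s$. As $s\downarrow1$, the left side tends to $c_1(\mathsf c(\ell)-\mathsf c_*)/\pi$, with $c_1>0$. This proves all the inequalities.

3. If any of them is an equality, then $S_\ell=S_*$ on the critical line, and hence everywhere. So $n_\ell(\lambda)=0$ for $\lambda<1$, and $n_\ell(1)=1$. In particular the horodiscs are disjoint.

Move a horodisc over the cusp $k$ to $\{y>1\}$. Those tangent to it have diameter $1$, so their base points are at least $1$ apart. There are thus at most $\ell_k$ of them per period. Since $n_\ell(1)=1$, this bound is attained at every cusp, and consecutive ones are tangent. So whenever two discs of the family are tangent, both horodiscs tangent to the pair belong to the family. Starting from one tangent pair, this rule generates a copy of the Ford discs. There is no room for any other horodisc, so $\ell$ is a Ford weight. The converse was noted in Section \ref{sec:prelim}.
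\end{proof}

\section{Weak-field Asymptotics of the Energy}\label{sec:GL}

In this section $\kappa>1/\sqrt2$ and $s(s-1)=r$.

\subsection{The Cusp Profile}
For $\psi=\rho(y)$ and $a=-A(y)dx$, the energy of the cusp region $y>\delta$ is
\[
I_\delta(\rho,A)=\int_\delta^\infty\Big(\frac12\rho'^2+\frac12\rho^2A^2+\frac12y^2A'^2+\frac{\kappa^2(\rho^2-r)^2}{4y^2}\Big)dy.
\]
For $f>0$, the pair $(\rho(fy),fA(fy))$ on $(\delta/f,\infty)$ has energy $fI_\delta(\rho,A)$. Let
\[
e_0=\inf\{I_0(\rho,A):A(\infty)=1\}.
\]

\begin{lemma}\label{lem:cusp}
We have $e_0>0$, and there is a nonempty compact set $\mathcal A\subset(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\alpha\in\mathcal A$ there is a minimizer for $e_0$ with $A\sim\alpha y^{s-1}$, $A'\sim(s-1)\alpha y^{s-2}$ and $\sqrt r-\rho=o(y^s)$ as $y\to0$.
\item[(b)] Let $\delta\to0$ and $A(\infty)=1$. Then $I_\delta\ge e_0-C\delta^{2s-1}$. If moreover $A(\delta)=\theta\delta^{s-1}$ with $\theta$ bounded, then
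\[
I_\delta\ge e_0+\delta^{2s-1}\Big(\min_{\alpha\in\mathcal A}\mathsf q(\alpha,\theta-\alpha)-o(1)\Big),
\]
where $\mathsf q(\alpha,\beta)=\frac s2\beta^2-(s-1)\alpha\beta-\frac{s-1}2\alpha^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For small $\delta\ge0$, minimize $I_\delta$ subject to $A(\infty)=1$, with $A(\delta)$ either free or prescribed as in (b). The infima are uniformly bounded. We may truncate so that $0\le\rho\le\sqrt r$, and we have $|A-1|\le(2I_\delta/y)^{1/2}$. So the direct method gives a minimizer. Zero energy is impossible, so $e_0>0$. With $w=\sqrt r-\rho$, the minimizer satisfies
\begin{equation}\label{EL}
(y^2A')'=\rho^2A,\qquad -y^2w''+\kappa^2\rho(\sqrt r+\rho)w=y^2A^2\rho,
\end{equation}
and $w'(\delta)=0$ if $\delta>0$.

2. The Sobolev inequality on $[y,2y]$ gives $w\le Cy^{1/2}$. Extend $\rho$ by $\sqrt r$ to $(0,\delta)$. By Volterra iteration, on a fixed interval $(0,y_0]$ the first equation in \eqref{EL} has solutions
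\[
A_+=y^{s-1}(1+O(y^{1/2})),\qquad A_-=y^{-s}(1+O(y^{1/2})),
\]
with the corresponding expansions of the derivatives and uniform constants. Write $A=\alpha_\delta A_++\beta_\delta\delta^{2s-1}A_-$. For $\delta=0$, the term in $A_-$ is absent because the energy is finite. The bound on $A(y_0)$ and the condition at $\delta$ (which is $A'(\delta)=0$ in the free case) show that $\alpha_\delta$ and $\beta_\delta$ are bounded. Hence $|A|\le Cy^{s-1}$ on $(\delta,y_0]$.

Since $2\kappa^2r>r$, we can choose $s<s'<2s$ with $s'(s'-1)<2\kappa^2r$. For $y_0$ small, a large multiple of
\[
y^{s'}+\frac{s'}{s'-1}\delta^{2s'-1}y^{1-s'}
\]
is a supersolution of the second equation in \eqref{EL} and satisfies the Neumann condition. The maximum principle gives $w\le Cy^{s'}$.

3. Let $\mathcal A$ be the set of coefficients of $A_+$ for the minimizers with $\delta=0$. They are positive: otherwise the first equation in \eqref{EL} would force $A\le0$ everywhere. This proves (a).

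Restricting such a minimizer, and modifying it on $(\delta,2\delta)$, shows that $\inf I_\delta\le e_0+o(1)$. So any sequence of minimizers with $\delta\to0$, or with $\delta=0$, has a subsequence converging locally uniformly to a minimizer for $e_0$. The coefficients $\alpha_\delta$ converge as well, by dominated convergence in the Volterra equation. Thus $\mathcal A$ is compact. For (b) we may assume that $(\alpha_\delta,\beta_\delta)\to(\alpha,\beta)$ with $\alpha\in\mathcal A$, and that $\theta\to\alpha+\beta$.

4. Fix $M>1$. On $[1,M]$, the function $\delta^{1-s}A(\delta y)$ converges in $C^1$ to $\alpha y^{s-1}+\beta y^{-s}$. Hence
\[
I_\delta-I_{M\delta}\ge\tfrac12\delta^{2s-1}\Big(\big[(s-1)\alpha^2y^{2s-1}-s\beta^2y^{1-2s}\big]_{y=1}^{y=M}-o(1)\Big).
\]
Extend $A$ and $w$ from $[M\delta,\infty)$ to $(0,M\delta)$ by multiples of $y^{s-1}$ and $y^s$. This is a competitor for $e_0$, so
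\[
e_0\le I_{M\delta}+\delta^{2s-1}\Big(\frac{s-1}2M(\alpha M^{s-1}+\beta M^{-s})^2+o(1)\Big).
\]
Together these give $I_\delta\ge e_0+\delta^{2s-1}\big(\mathsf q(\alpha,\beta)-O(M^{1-2s})-o(1)\big)$. Letting $M\to\infty$ proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:GL}}
Put $t=\pi b/3$, so that the total flux is $tL$. Let $\alpha_0=\min\mathcal A$ and $\gamma_s=(s-1)(2s-1)/2s$. We prove
\begin{equation}\label{goal}
\inf\cE=e_0tL+\big(\gamma_s\alpha_0^2L\min_\ell S_\ell(s)+o(1)\big)t^{2s}.
\end{equation}
This is \eqref{GLexp}, and the remaining statements follow from Theorem \ref{thm:UO}. We first let $t\to0$ at fixed $Y$, and then let $Y\to\infty$.

For one-forms on $\Sigma_Y$, let $\mathcal Q(J)=\frac12\int_{\Sigma_Y}(r|J|^2+|dJ|^2)\omega$. For $p$ in a bounded subset of $[0,\infty)^m$, put
\[
H=(s-1)\sum_kp_k\sE_k(\cdot,s),\qquad P_k=\sum_l\varphi_{lk}(s)p_l,\qquad J_H=\frac1r*dH.
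\]
Then $dJ_H=H\omega$. By \eqref{Eis} and Green's formula,
\begin{equation}\label{QH}
\begin{split}
\mathcal Q(J_H)&=\frac12\int_{\Sigma_Y}\Big(H^2+\frac{|dH|^2}r\Big)\omega\\
&=\frac{s-1}{2s}\sum_k\big(sp_k^2Y^{2s-1}+p_kP_k\big)+O(Y^{1-2s}).
\end{split}
\end{equation}

1. \emph{Upper bound.} Fix a weight $\ell$ and let $p_k=\alpha_0\ell_k^s$. At the cusp $k$, up to exponentially small terms,
\[
J_H=-\Big(p_ky^{s-1}-\frac{s-1}sP_ky^{-s}\Big)dx.
\]
Let $J_1$ be $J_H+p_ky^{s-1}dx$ times a cutoff rising from $0$ at $y=Y/2$ to $1$ at $y=Y$, summed over the cusps. Then $\mathcal Q(J_1)=O(Y^{1-2s})$, and Stokes' theorem gives
\begin{align*}
\mathcal Q(J_H-J_1)&=\mathcal Q(J_H)-\int_{\partial\Sigma_Y}HJ_1+\mathcal Q(J_1)\\
&=\sum_k\Big(\frac{s-1}2p_k^2Y^{2s-1}+\gamma_sp_kP_k\Big)+O(Y^{1-2s}).
\end{align*}
On $\Sigma_Y$ take $\psi=\sqrt r$ and $a=t^s(J_H-J_1)$. Beyond $Y$, take the minimizer with amplitude $\alpha_0$, rescaled to the flux $f_k=t\ell_k$. If $\ell_k=0$, take $(\sqrt r,0)$ instead.

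By Lemma \ref{lem:cusp}(a), the mismatch at $y=Y$ is $o(t^s)$, so it can be removed at a cost $o(t^{2s})$. The energy beyond $Y$ at the cusp $k$ is at most
\[
e_0f_k-\frac{s-1}2p_k^2Y^{2s-1}t^{2s}+o(t^{2s}).
\]
The total flux is $\sum f_k=tL$, and $\sum p_kP_k=\alpha_0^2LS_\ell(s)$. This gives the upper bound in \eqref{goal}.

2. \emph{Reduction.} Let $(\psi,a)$ have flux $tL$ and energy within $o(t^{2s})$ of the infimum. By truncation we may assume $|\psi|\le\sqrt r$. Replacing the pair on $\Sigma_{2Y}$ by a minimizer with the same boundary data, we may also assume that it solves \eqref{GL} there. Interior elliptic estimates in a local Coulomb gauge bound $|\nabla_a\psi|$ on $\Sigma_Y$. Since $\int(|\psi|^2-r)^2\omega=O(t)$, it follows that $|\psi|^2\to r$ uniformly on $\Sigma_Y$. Thus $J=a-d\arg\psi$ is defined there, and the energy of $\Sigma_Y$ is at least $(1-o(1))\mathcal Q(J)$.

Let $x_k$ be the integral of $J$ over the $k$-th boundary circle. Stokes' theorem with a cutoff gives $x_k^2\le C_Y\mathcal Q(J)$. For $y>Y$, let $A_k(y)$ be $x_k$ plus the flux between the heights $Y$ and $y$, and let $\rho_k(y)^2=\int_0^1|\psi|^2dx$. The numbers $f_k=A_k(\infty)$ sum to $tL$, and $|A_k|=O(t^{1/2})<\pi$.

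The holonomy around the horocycle at height $y$ is $e^{iA_k(y)}$. So the lowest eigenvalue of the covariant Laplacian on this circle, in the variable $x$, is $A_k(y)^2$. Applying the Cauchy--Schwarz and Jensen inequalities to the other terms, we obtain
\begin{equation}\label{red}
\cE(\psi,a)\ge(1-o(1))\mathcal Q(J)+\sum_kI_Y(\rho_k,A_k).
\end{equation}

3. \emph{The cusps.} By scaling and Lemma \ref{lem:cusp}(b), $I_Y(\rho_k,A_k)\ge e_0|f_k|-C_Y|f_k|^{2s}$. Comparison with Step 1 shows first that $f_k=O(t)$. It then shows that $\mathcal Q(J)$ and $\sum(|f_k|-f_k)$ are $O(t^{2s})$. Along a subsequence, $f_k/t\to\ell_k$ for a weight $\ell$, and $x_k/t^s\to X_k$.

If $\ell_k>0$, Lemma \ref{lem:cusp}(b) gives $p_k\in\ell_k^s\mathcal A$ and $p_k'\in\Rb$ with $X_k=p_kY^{s-1}+p_k'Y^{-s}$ and
\begin{equation}\label{cuspLB}
\liminf\frac{I_Y(\rho_k,A_k)-e_0f_k}{t^{2s}}\ge\frac s2p_k'^2Y^{1-2s}-(s-1)p_kp_k'-\frac{s-1}2p_k^2Y^{2s-1}.
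\end{equation}
If $\ell_k=0$, the left side is nonnegative, and we set $p_k=0$.

4. \emph{The compact part.} Form $H$ from these $p_k$. In the collars $Y/2<y<Y$, cut off its nonconstant Fourier modes, and cut off all of $H$ where $\ell_k=0$. The result $\tilde H$ equals $H_k=(s-1)(p_kY^s+P_kY^{1-s})$ on the $k$-th boundary circle if $\ell_k>0$, and vanishes on the other circles. The integral in \eqref{QH} changes by $O(Y^{1-2s})$. Stokes' theorem for $\tilde HJ$ and Young's inequality give
\[
\liminf t^{-2s}\mathcal Q(J)\ge\sum_{\ell_k>0}H_kX_k-\frac12\int_{\Sigma_Y}\Big(\tilde H^2+\frac{|d\tilde H|^2}r\Big)\omega.
\]
Insert this, \eqref{QH} and \eqref{cuspLB} into \eqref{red}. The terms in $p_k^2Y^{2s-1}$ and in $p_kp_k'$ cancel. What remains is
\begin{align*}
\liminf\frac{\cE-e_0tL}{t^{2s}}&\ge\gamma_s\sum_kp_kP_k-O(Y^{1-2s})\\
&\qquad+Y^{1-2s}\sum_{\ell_k>0}\Big(\frac s2p_k'^2+(s-1)P_kp_k'\Big).
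\end{align*}
The last sum is bounded below independently of $Y$. Since $\varphi_{kl}(s)>0$ and $p_k\ge\alpha_0\ell_k^s$, we have $\sum p_kP_k\ge\alpha_0^2LS_\ell(s)$. Letting $Y\to\infty$ proves \eqref{goal}. \qed

\section{The Abrikosov Function}\label{sec:beta}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Put $c=3/\pi$ and $t=2\pi b/3$. For a weight $\ell$, let
\[
\mathcal K_\ell=\lim_{u\to1}\Big(\sum_k\ell_k\sE_k(\cdot,u)-\frac c{u-1}\Big).
\]
Then $\Delta\mathcal K_\ell=c$. At the cusp $k$, $\mathcal K_\ell=\ell_ky-c\log y+C_k+O(e^{-2\pi y})$, where $C_k$ is linear in $\ell$ and the remainder has mean zero in $x$. Put
\[
\bar C=\frac1L\sum\ell_kC_k,\qquad \bar D=\frac1L\sum\ell_k(C_k+c\log\ell_k).
\]
Expanding \eqref{Sdef} at $s=1$ gives $\mathsf c(\ell)=2\bar D-\bar C$, which is continuous in $\ell$.

1. Let $b<1/4$ and $b|\Sigma|<2\pi$. By the Weitzenb\"ock formula, a competitor $\psi$ is holomorphic for the structure defined by $a$ (see \cite[\S3]{ESZ}). So $\Delta\log|\psi|^2=-2b$ away from its zeros. Square integrability implies that, at the cusp $k$,
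\[
|\psi|=y^be^{-2\pi\nu_ky}({\rm const}+O(e^{-2\pi y})),
\]
with $\nu_k\ge0$ and a nonzero constant. By Green's formula, $\sum\nu_k$ plus the number of zeros equals $b|\Sigma|/2\pi<1$. Hence there are no zeros, and $\ell_k=4\pi\nu_k/t$ is a weight. The function $\log|\psi|^2+t\mathcal K_\ell$ is bounded and harmonic, hence constant.

Conversely, for each weight the pair $\psi=e^{-t\mathcal K_\ell/2}$, $a=\frac t2*d\mathcal K_\ell$ is a competitor. Thus $\beta(\Sigma,b)=\inf_\ell\beta_\ell$, where
\[
\beta_\ell=\frac{M(2t)}{M(t)^2},\qquad M(t)=\langle e^{-t\mathcal K_\ell}\rangle.
\]
For a Ford weight, Kronecker's limit formula gives $\mathcal K_\ell=-c\log(y|\eta|^4)+{\rm const}$, so $\beta_\ell=\beta_*(b)$.

2. We expand $M(t)$, uniformly in $\ell$. Green's formula for $\sE_k$ on $\Sigma_1$ gives $\int_{\Sigma_1}\mathcal K_\ell\,\omega=mc-\sum C_k$. So $\Sigma_1$ contributes
\[
|\Sigma|-m-t\Big(mc-\sum C_k\Big)+O(t^2)
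\]
to $|\Sigma|M(t)$. Up to $O(t^2)$, the cusp $k$ contributes
\[
e^{-tC_k}\int_1^\infty e^{-t\ell_ky}y^{ct-2}dy=e^{-tC_k}\Big(\Gamma(ct-1)(t\ell_k)^{1-ct}+\frac1{1-ct}+\frac{\ell_k}c+O(t^2)\Big).
\]
Let $M_0(t)=2-t^{-ct}\Gamma(1+ct)/(1-ct)=1-ct\log(1/t)+O(t)$. Adding the contributions gives
\[
M(t)=2-t\bar C-(2-M_0(t))(1-t\bar D)+O(t^2).
\]
Hence $e^{t\bar D}M(t)=M_0(t)+t\,\mathsf c(\ell)+O(t^2)$. The factor $e^{t\bar D}$ cancels in $\beta_\ell$. Taking logarithms, and subtracting the same expansion for a Ford weight on $\Hb/\Gamma(2)$, we find
\begin{equation}\label{betaexp}
\log\frac{\beta_\ell}{\beta_*(b)}=2c\,(\mathsf c(\ell)-\mathsf c_*)\,t^2\log\frac1t+\mathcal R(\ell,t),\qquad \mathcal R=O(t^2).
\end{equation}
If $\Gamma$ is not modular, then $\min_\ell\mathsf c(\ell)>\mathsf c_*$ by Theorem \ref{thm:UO}, and the proof is complete.

3. Let $\ell^0$ be a Ford weight, with $\Gamma\subset PSL(2,\Zb)$, and write $\ell_k=\ell^0_ke^{x_k}$. Two discs over the cusps $k,l$ that are tangent for $\ell^0$ have $\lambda=e^{-(x_k+x_l)/2}$ for $\ell$. Every disc belongs to a mutually tangent triple, and the three sums $x_k+x_l$ determine the three $x_k$. Since $F_0(\lambda)\ge c'(\lambda-1)^2$ near $1$, with $c'>0$, \eqref{stable} gives
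\[
\mathsf c(\ell)-\mathsf c_*\ge c''|\ell-\ell^0|^2
\]
near $\ell^0$, with $c''>0$. In particular, there are finitely many Ford weights.

The sum of $\sE_k(\gamma z,u)$ over $\gamma\in\Gamma\backslash PSL(2,\Zb)$ is $(\ell_k^0)^{1-u}$ times the modular Eisenstein series. So the corresponding sum for $\mathcal K_\ell-\mathcal K_{\ell^0}$ is constant. It follows that the first variation of $\log M(t)$ at $\ell^0$ is linear in $t$, and therefore that $\ell^0$ is a critical point of $\beta_\ell$. It is also a critical point of $\mathsf c$. Thus $\mathcal R$ and its gradient vanish at $\ell^0$.

Step 2 holds equally for complex $\ell$ near $\ell^0$ with $\sum\ell_k=L$. Cauchy's estimates then give $|\mathcal R|\le Ct^2|\ell-\ell^0|^2$. So for small $t$, the right side of \eqref{betaexp} is positive in a fixed punctured neighbourhood of each Ford weight. Outside these neighbourhoods it is positive by Theorem \ref{thm:UO} and compactness.
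\end{proof}

\section{Dilute Vortex Lattices}\label{sec:W}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Put $Y=6/\pi b$. To a pair of vortices at distance $d$ we attach $\lambda=e^{d/2}/Y$. We write $\sum'$ for the normalized double sum in the definition of $W_s$. For \eqref{Wbound} we may assume that $Y$ is large and that $W_s=O(Y^{1-2s})$. All constants depend only on $s$, and $\delta>0$ may decrease from line to line.

We use the representation
\[
Q_{u-1}(\cosh d)=\int_d^\infty\frac{e^{-(u-1/2)w}\,dw}{\sqrt{(e^w-e^d)(1-e^{-w-d})}}.
\]
Dropping the second factor under the root gives $\tilde Q_u(d)=\sqrt\pi\,\Gamma(u)e^{-ud}/\Gamma(u+\frac12)$. Hence, suppressing the arguments,
\begin{equation}\label{Leg}
Q_{s-1}\ge\tilde Q_s,\qquad|Q_{u-1}|\le Q_{\Re u-1},\qquad|Q_{u-1}-\tilde Q_u|\le Q_{\Re u}.
\end{equation}

1. Fix $1<\sigma<\min(s,\frac32)$. We claim that $W_\sigma=O(Y^{-\delta})$. For $R\ge3$, the pairs with $d\le R$ contribute at most $Ce^{(s-\sigma)R}W_s$. Let $\mathcal N(z)$ be the number of points of $\mathcal V$ within distance $1$ of $z$. The remaining pairs contribute at most
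\[
\frac Cn\int_\Sigma\int_{d(z,z')>R-2}\mathcal N(z)\mathcal N(z')e^{-\sigma d(z,z')}\le\frac Cne^{-(\sigma-1)R}\int_\Sigma\mathcal N^2,
\]
by the Schur test. Also $\int_\Sigma\mathcal N^2\le Cn(1+W_s)$. Taking $R$ to be a small multiple of $\log Y$ proves the claim.

2. With $B$ from Proposition \ref{prop:K}, define
\[
h(u)=B(u)\big(\mathsf b(u)Y^{u-1/2}+\mathsf b(1-u)Y^{1/2-u}\big)^2,\quad \mathsf b(u)=\pi^{-u}\Gamma(u+\tfrac12)\zeta(2u).
\]
The poles at $u=\frac12$ cancel. So $h$ is holomorphic and rapidly decreasing in $1-\sigma\le\Re u\le\sigma$, and $h(1-u)=h(u)$. It is nonnegative on the critical line and on $[\frac12,1]$. Its inverse Selberg transform is
\begin{align*}
f(d)&=\frac1{2\pi i}\int_{\Re u=\sigma}h(u)\frac{2u-1}{2\pi}Q_{u-1}(\cosh d)\,du\qquad(d>0),\\
f(0)&=\frac1{4\pi}\int_\Rb h(\tfrac12+it)\,t\tanh\pi t\,dt.
\end{align*}
Sum the spectral expansion of the automorphic kernel \cite[Thm.~7.4]{Iw} over all pairs $(z_i,z_{i'})$. Every spectral term is nonnegative. Keeping only the constant eigenfunction, we get
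\begin{equation}\label{pre}
f(0)+\sum\nolimits'f(d)\ge\frac n{|\Sigma|}h(1)=\frac{3h(1)}{\pi^2Y}.
\end{equation}

3. Since $\mathsf b(1)^2=\pi^3/144$ and $\Omega(1)=\pi B(1)/72$, the right side of \eqref{pre} is $\frac32\Omega(1)+O(Y^{-1})$. In the integral for $f(0)$, expand the square. The two terms containing $Y^{\pm2it}$ are $O(Y^{-\delta})$, by a small shift of the contour. In the third we use
\[
|\mathsf b(\tfrac12+it)|^2\,t\tanh\pi t=t^2|\xi(1+2it)|^2.
\]
This gives $f(0)=\frac14\int|\Omega|\,dt+O(Y^{-\delta})$. By \eqref{value},
\begin{equation}\label{fsum}
\sum\nolimits'f(d)\ge\frac\pi2c_sZ_*(s)-O(Y^{-\delta}).
\end{equation}

4. Expand the square in the integral for $f(d)$. The two terms that do not contain $Y^{2u-1}$ are $O(Q_{\sigma-1})$. In the remaining term, move the contour to $\Re u=s-\frac12$ and replace $Q_{u-1}$ by $\tilde Q_u$. By \eqref{Leg}, the error is $O(Y^{2s-2}Q_{s-1})$. By the duplication formula and Mellin inversion, the resulting integral is
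\[
\frac1{2\pi iY}\int\zeta(2u)^2\,\Gamma(2u)(2\pi)^{-2u}(2u-1)B(u)\lambda^{-2u}du=\frac{\mathsf k(\lambda)}{2Y}.
\]
After summation, the errors are $O(W_\sigma+Y^{2s-2}W_s)=O(Y^{-\delta})$. Now \eqref{fsum} and \eqref{kineq} yield
\begin{equation}\label{final}
\frac1{\pi Y}\sum\nolimits'\lambda^{-2s}\ge Z_*(s)+\frac1{\pi c_sY}\sum\nolimits'F_0(\lambda)-O(Y^{-\delta}).
\end{equation}
Since $e^{-sd}=(Y\lambda)^{-2s}$ and $Q_{s-1}\ge\tilde Q_s$, this proves \eqref{Wbound}.

5. For $N\ge7$, the curve $X(N)$ is the quotient of $\Hb$ by the kernel of the map from the $(2,3,N)$ triangle group onto $PSL(2,\Zb/N)$. The set $\mathcal V$ consists of the vertices of the tiling by equilateral triangles with angles $2\pi/N$. The area per vertex is $(N-6)\pi/3$, so $Y=(N-6)/\pi$. The side length $d_N$ satisfies $2\cosh(d_N/2)=1/\sin(\pi/N)$, so $e^{d_N/2}\sim Y$.

Place one triangle so that it converges to the ideal triangle $(0,1,\infty)$. The generators of the triangle group then converge to those of $PSL(2,\Zb)$, and the rotation about the top vertex converges to $z\mapsto z+1$. The disjoint discs of radius $d_N/2$ about the vertices converge locally to the Ford discs. No other limit can occur, since every horodisc meets a Ford disc. Hence, for fixed non-integer $R$, the vertices with $\lambda\le R$ contribute
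\[
(1+o(1))\,NY^{-2s}\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)}\sum_{\lambda\le R}n_*(\lambda)\lambda^{-2s}
\]
to $W_s$, where $n_*$ is Euler's function.

Two vertices whose distances from a given vertex lie in $[d,d+1]$ are at least $d_N$ apart. So they subtend an angle at least $C^{-1}e^{d_N/2-d}$, and there are at most $CN\lambda^2$ such vertices. The vertices with $\lambda>R$ therefore contribute $O(NY^{-2s}R^{2-2s})$. Since $N\sim\pi Y$, letting $R\to\infty$ proves the last assertion.
\end{proof}

\begin{remark}
Inequality \eqref{final} also constrains every asymptotically optimal sequence of configurations. On any compact subset of $(0,\infty)$ containing no integer, the distribution of $\lambda$, normalized by $1/Y$, tends to zero. The distances between vortices thus concentrate at $2\log Y$ plus the distances between Ford discs.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ab} A. A. Abrikosov, On the magnetic properties of superconductors of the second group, Soviet Phys. JETP 5 (1957), 1174--1182.
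\bibitem{BRS} A. Bondarenko, D. Radchenko and K. Seip, Fourier interpolation with zeros of zeta and $L$-functions, Constr. Approx. 57 (2023), 405--461.
\bibitem{Bo} K. B\"or\"oczky, Packing of spheres in spaces of constant curvature, Acta Math. Acad. Sci. Hungar. 32 (1978), 243--261.
\bibitem{Ch} Q. Cheng, The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability, arXiv:2612.12459.
\bibitem{CERS} D. Chouchkov, N. M. Ercolani, S. Rayan and I. M. Sigal, Ginzburg--Landau equations on Riemann surfaces of higher genus, Ann. Inst. H. Poincar\'e C 37 (2020), 79--103.
\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, J. Amer. Math. Soc. 20 (2007), 99--148.
\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, Universal optimality of the $E_8$ and Leech lattices and interpolation formulas, Ann. of Math. 196 (2022), 983--1082.
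\bibitem{CZ} H. Cohn and Y. Zhao, Sphere packing bounds via spherical codes, Duke Math. J. 163 (2014), 1965--2002.
\bibitem{DS} G. Di Fratta and V. V. Slastikov, The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates, arXiv:2611.17543.
\bibitem{ESZ} N. M. Ercolani, I. M. Sigal and J. Zhang, Ginzburg--Landau equations on non-compact Riemann surfaces, arXiv:2203.14179.
\bibitem{FGH} A. S. Feigenbaum, P. J. Grabner and D. P. Hardin, Eigenfunctions of the Fourier transform with specified zeros, Math. Proc. Cambridge Philos. Soc. 171 (2021), 329--367.
\bibitem{Iw} H. Iwaniec, Spectral Methods of Automorphic Forms, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{Ku} R. K\"ustner, Mapping properties of hypergeometric functions and convolutions of starlike or convex functions of order $\alpha$, Comput. Methods Funct. Theory 2 (2002), 597--610.
\bibitem{Mo} H. L. Montgomery, Minimal theta functions, Glasgow Math. J. 30 (1988), 75--85.
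\bibitem{OA} OpenAI, Universal optimality of the triangular lattice, preprint (2026), github.com/openai/math.
\bibitem{Qi} J. Qing, Renormalized energy for Ginzburg--Landau vortices on closed surfaces, Math. Z. 225 (1997), 1--34.
\bibitem{SS} E. Sandier and S. Serfaty, From the Ginzburg--Landau model to vortex lattice problems, Comm. Math. Phys. 313 (2012), 635--743.
\bibitem{Vi} M. Viazovska, The sphere packing problem in dimension 8, Ann. of Math. 185 (2017), 991--1015.
\bibitem{Wa} M. Wackenhuth, Linear programming bounds in homogeneous spaces, I: Optimal packing density, arXiv:2505.23572.
\end{thebibliography}
\end{document}
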